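# Weierstrass semigroups of Kummer extensions from a single trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellanos, Mendoza and Quoos determined the Weierstrass semigroups at one and two totally ramified places of a Kummer extension $y^m=f(x)$. We prove both results at once. We write down one function and show that it has the smallest possible pole, because the quotient of a better function by it would have a nonzero trace with a zero and no pole. The proof uses no genus formula, no Riemann–Roch theorem, no decomposition of Riemann–Roch spaces and no theory of two-point semigroups. We also give direct proofs of their pure-gap and one-point code theorems.

## 1. Introduction

Let $P\neq Q$ be rational places of a function field, and let $\mathbb N=\{0,1,2,\dots\}$. The semigroup $H(P)$ consists of those $a\in\mathbb N$ for which $aP$ is the pole divisor of a function. The set of gaps is $G(P)=\mathbb N\setminus H(P)$. Likewise, $H(P,Q)$ consists of those $(a,b)\in\mathbb N^2$ for which $aP+bQ$ is a pole divisor. Its *minimal generating set* is
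$$\Gamma(P,Q)=\{(a,b): a\in G(P),\ b \text{ is least with } (a,b)\in H(P,Q)\}.$$

### The theorem

Let $K$ be algebraically closed, let $m\ge2$ be nonzero in $K$, and let
$$F=K(x,y),\qquad y^m=f(x)\in K(x)^\times .$$
For $\alpha\in\mathbb P^1=K\cup\{\infty\}$ put $\mu_\alpha=\operatorname{ord}_\alpha f$, so that $\sum_\alpha\mu_\alpha=0$.

Fix $\xi\in\mathbb P^1$ with $\gcd(m,\mu_\xi)=1$. Then $F/K(x)$ is Galois of degree $m$, and it is totally ramified exactly over the points $\alpha$ with $\gcd(m,\mu_\alpha)=1$ [S, Proposition 3.7.3]. Let $P$ be the place over $\xi$.

Fix **any** point $\eta\neq\xi$. Write $[n]\in\{0,\dots,m-1\}$ for the remainder of $n$ modulo $m$. For $a\in\mathbb Z$, choose $i$ with $i\mu_\xi\equiv a\pmod m$ and set
$$\tau(a)=-a+\sum_{\alpha\neq\xi,\eta}[-i\mu_\alpha].\tag{1}$$
This does not depend on the choice of $i$.

**Theorem 1.** *We have*
$$G(P)=\{a\ge1:\tau(a)\ge1\}.$$
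*If there is a totally ramified place $Q$ over $\eta$, then*
$$\Gamma(P,Q)=\{(a,\tau(a)):a\ge1,\ \tau(a)\ge1\}.$$

This contains the main result of Castellanos, Mendoza and Quoos [CMQ, Propositions 4.1–4.5]; we use the numbering of their April 2023 preprint. Section 3 recovers their five formulas exactly.

### Previous results and proofs

The case of equal multiplicities was treated in [CMaQ] and [YH]. For general multiplicities the situation is as follows.

* Maharaj [M, Theorem 2.2] decomposed the Riemann–Roch space of a Galois-invariant divisor into $m$ Riemann–Roch spaces on $\mathbb P^1$. Abdón, Borges and Quoos [ABQ, Corollary 3.6] compared the resulting dimensions to obtain an arithmetic criterion for gaps.
* In [CMQ], this criterion produces a list of gaps. A floor-sum evaluation and the genus formula show that the list is complete. For two places, the authors construct functions, match their pole orders with the two gap sets, and apply a lemma of Homma [H, Lemma 2], which rests on Kim's bijection between gap sets [K]. They treat two finite places of equal multiplicity, and infinity paired with a simple root.
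* Cotterill, Mendoza and Speziali [CMS] deduced a uniform formula for $G(P)$ from [CMQ], and exhibited holomorphic differentials realizing the gaps.
* Castellanos, Mendoza and Tizziotti [CMT] and Zhang and Zhao [ZZ] determined the minimal generating set at any number of totally ramified places. The first paper works with maximal elements of generalized Weierstrass semigroups. The second obtains the gaps from Maharaj's decomposition and an $m$-term dimension formula, and then uses Matthews's theory of minimal generating sets.

### What is new

The formulas are known, and the contribution is the proof in Section 2. It solves one minimization problem, to which the gap set and the minimal generating set are both immediate answers. It treats finite and infinite places and all multiplicities alike, and it computes no dimension or cardinality. Beyond the definitions of valuation and trace, it uses two facts about $\mathbb P^1$: every divisor of degree zero is principal, and a rational function without poles is constant.

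In the two-place cases of [CMQ], our function $z$ is the one used there. The trace is $m$ times the projection onto the invariant summand in Maharaj's decomposition. The simplification comes from *dividing by $z$ before taking the trace*, which forces the trace to be constant. This step replaces the gap criterion, the genus count, and the lemmas of Kim and Homma.

Sections 4 and 5 prove the other two general results of [CMQ], on pure gaps and on codes. We do not revisit their examples on particular curves.

## 2. Proof of Theorem 1

For a place $R$ over $\alpha$ with ramification index $e_R$, rescale its valuation by setting $\nu_R=(m/e_R)v_R$. Then
$$\nu_R(\varphi)=m\operatorname{ord}_\alpha\varphi\quad(\varphi\in K(x)),\qquad \nu_R(y)=\mu_\alpha,$$
and $\nu_R=v_R$ if $R$ is totally ramified.

Fix $a$ and $i$ as in (1). Call $h\in F$ *admissible* if $v_P(h)=-a$ and $h$ has no poles except at $P$ and over $\eta$. Measure its pole over $\eta$ by
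$$w(h)=\max_{R\mid\eta}\,\bigl(-\nu_R(h)\bigr).$$

**Claim.** *The least value of $w(h)$ over admissible $h$ is $\tau(a)$.*

*The value is attained.* Put
$$c_\xi=-a,\qquad c_\eta=-\tau(a),\qquad c_\alpha=[-i\mu_\alpha]\quad(\alpha\ne\xi,\eta).$$
The integers $c_\alpha+i\mu_\alpha$ are almost all zero, and by (1) their sum is zero. They are divisible by $m$ for $\alpha\neq\eta$, hence also for $\alpha=\eta$. So some $\varphi\in K(x)^\times$ has $m\operatorname{ord}_\alpha\varphi=c_\alpha+i\mu_\alpha$ for all $\alpha$. The function $z=\varphi y^{-i}$ satisfies
$$\nu_R(z)=c_\alpha\quad\text{for all }R\mid\alpha.$$
Thus $z$ is admissible and $w(z)=\tau(a)$.

*No smaller value occurs.* Suppose that $h$ is admissible and $w(h)<\tau(a)$. Then $u=h/z$ satisfies
$$\nu_P(u)=0,\qquad \nu_R(u)>0\ \text{ for }R\mid\eta,\qquad \nu_R(u)>-m\ \text{ for all other }R,$$
the last because $c_\alpha<m$ for $\alpha\neq\xi,\eta$. The Galois group permutes the places over each point, so the same conditions hold for every conjugate $\sigma u$. Hence the trace $T=\sum_\sigma\sigma u\in K(x)$ satisfies
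$$\operatorname{ord}_\alpha T>-1\ \text{ for all }\alpha,\qquad \operatorname{ord}_\eta T>0.$$
So $T$ has no pole and vanishes at $\eta$, which gives $T=0$. But every $\sigma$ fixes $P$ and acts trivially on its residue field $K$. Therefore $T(P)=m\,u(P)\neq0$, a contradiction. The Claim follows.

Now let $a\ge1$. By definition, $a\in H(P)$ if and only if some admissible $h$ has $w(h)\le0$. By the Claim, this means $\tau(a)\le0$.

If $a$ is a gap and $Q$ is totally ramified over $\eta$, the admissible functions are exactly those with a pole divisor of the form $aP+bQ$, and then $b=w(h)$. The least such $b$ is $\tau(a)$. ∎

**Example.** For $y^7=x(x-1)^2$, take $\xi=0$ and $\eta=\infty$. Then $\tau(a)=[-2a]-a$. So $G(P)=\{1,2,4\}$ and $\Gamma(P,Q)=\{(1,4),(2,1),(4,2)\}$.

## 3. The formulas of Castellanos, Mendoza and Quoos

This section only rewrites Theorem 1 in the notation of [CMQ]. Let
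$$f=\prod_{k=1}^r(x-\alpha_k)^{\lambda_k},\qquad 1\le\lambda_k<m,\qquad \lambda_0=\sum_{k=1}^r\lambda_k,\qquad \gcd(m,\lambda_0)=1,$$
with the $\alpha_k$ distinct. Thus $\mu_{\alpha_k}=\lambda_k$ and $\mu_\infty=-\lambda_0$. Write $Q_\infty$ for the place over $\infty$, and $Q_k$ for the place over $\alpha_k$ when $\gcd(m,\lambda_k)=1$. Put
$$C(i)=\sum_{k=1}^r\left\lceil\frac{i\lambda_k}m\right\rceil,\qquad n(i)=C(i)-\left\lceil\frac{i\lambda_0}m\right\rceil .$$

**Corollary 2** ([CMQ, Propositions 4.1–4.5]). *In the following sets, $1\le i\le m-1$ and $j,j_1,j_2\in\mathbb N$.*

1. $G(Q_\infty)=\{mj-i\lambda_0:\lceil i\lambda_0/m\rceil\le j\le C(i)-1\}$.
2. *If $\lambda\lambda_k\equiv1\pmod m$, then*
$$G(Q_k)=\{i+mj: j\le n(i\lambda)-1\}.$$
3. *If $\lambda_1=\dots=\lambda_r=1$, then*
$$G(Q_k)=\{mj-i:1\le j\le r-1,\ i\ge\lfloor jm/r\rfloor+1\}.$$
4. *If $k\neq l$, $\lambda_k=\lambda_l$ and $\lambda\lambda_k\equiv1\pmod m$, then*
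$$\Gamma(Q_k,Q_l)=\{(i+mj_1,\ i+mj_2):j_1+j_2=n(i\lambda)-1\}.$$
5. *If $\lambda_k=1$, then*
$$\Gamma(Q_\infty,Q_k)=\{(mj_1-i\lambda_0,\ i+mj_2):j_1\ge\lceil i\lambda_0/m\rceil,\ j_1+j_2=C(i)-1\}.$$

*Proof.* Let $a\geq1$. If $m\mid a$, then $\tau(a)=-a$, so $a$ is not a gap. Otherwise $a=[i\mu_\xi]+mj$ with $m\nmid i$ and $j\ge0$. The identity $[-s]=m\lceil s/m\rceil-s$ gives
$$\sum_{\alpha\in\mathbb P^1}[-i\mu_\alpha]=m\bigl(C(i)-\lfloor i\lambda_0/m\rfloor\bigr)=m\bigl(n(i)+1\bigr).$$
Since $[i\mu_\xi]+[-i\mu_\xi]=m$, formula (1) becomes
$$\tau(a)=m\bigl(n(i)-j\bigr)-[-i\mu_\eta].$$
This is positive exactly when $j\le n(i)-1$. If $\gcd(m,\mu_\eta)=1$, it equals $[i\mu_\eta]+m(n(i)-1-j)$. So Theorem 1 reads
$$\begin{aligned}
G(P)&=\{[i\mu_\xi]+mj: 0\le j\le n(i)-1\},\\
\Gamma(P,Q)&=\{([i\mu_\xi]+mj_1,\ [i\mu_\eta]+mj_2): j_1,j_2\ge0,\ j_1+j_2=n(i)-1\},
\end{aligned}$$
where $i$ runs through any representatives of the nonzero classes modulo $m$.

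For parts 2 and 4, take $\xi=\alpha_k$ and the representatives $\lambda,2\lambda,\dots,(m-1)\lambda$.

For parts 1 and 5, take $\xi=\infty$. Then $[i\mu_\infty]=m\lceil i\lambda_0/m\rceil-i\lambda_0$, and we shift $j$ or $j_1$ by $\lceil i\lambda_0/m\rceil$.

For part 3, take $\xi=\alpha_k$ and $\eta=\infty$ directly in (1). For $0\le i\le m-1$,
$$\tau(mj-i)=-(mj-i)+(r-1)i=ri-mj.\tag{2}$$
This is positive exactly when $i\ge\lfloor jm/r\rfloor+1$, which forces $j\le r-1$. ∎

Formula (2) holds for every separable polynomial $f$ of degree $r$, whether or not $\gcd(m,r)=1$.

## 4. The full two-point semigroup and the pure gaps

In this section $P\neq Q$ are rational places of an arbitrary function field. A pair $(a,b)\in\mathbb N^2$ is a *pure gap* if
$$\mathcal L(aP+bQ)=\mathcal L((a-1)P+bQ)=\mathcal L(aP+(b-1)Q).$$

Say that a nonzero function $h$ with no poles outside $\{P,Q\}$ has *type* $(-v_P(h),-v_Q(h))$. For $a\in\mathbb Z$, let $t(a)$ be the least $b$ such that $(a,b)$ is a type. Some such $b$ exists by Riemann–Roch, and every type has $a+b\ge0$. So $t(a)$ is well defined and $t(0)=0$. As at the end of Section 2, the definitions give
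$$\Gamma(P,Q)=\{(a,t(a)):a\ge1,\ t(a)\ge1\}.$$
For two totally ramified places of a Kummer extension, the Claim says that $t=\tau$.

The function $t$ is that of Kim [K], extended to $\mathbb Z$ by Beelen and Tutaş [BT]. Parts 1 and 2 below go back to these papers, part 3 is due to Homma and Kim [HK, Theorem 2.1], and part 4 is [CMQ, Proposition 3.3]. The arguments are the standard ones. We include them so that nothing has to be quoted.

**Proposition 3.** *Let $(a,b)\in\mathbb N^2$.*

1. *The map $t:\mathbb Z\to\mathbb Z$ is a bijection.*
2. *$(a,b)\in H(P,Q)$ if and only if $b\ge t(a)$ and $a\ge t^{-1}(b)$.*
3. *$(a,b)$ is a pure gap if and only if $b<t(a)$ and $a<t^{-1}(b)$.*
4. *With $\operatorname{glb}$ the coordinatewise minimum, the set of pure gaps is*
$$\{\operatorname{glb}(\mathbf u,\mathbf v):\mathbf u,\mathbf v\in\Gamma(P,Q)\}\setminus\Gamma(P,Q).$$

*Proof.* (1) Define $t'$ like $t$, with $P$ and $Q$ exchanged. Let $s\in\mathbb Z$ and let $h$ have type $(s,t(s))$. Suppose that $h'$ has type $(s',t(s))$ with $s'<s$. Since $Q$ is rational, there is a constant $c$ such that $h-ch'$ has type $(s,b')$ with $b'<t(s)$. This is impossible, so $t'(t(s))=s$. By symmetry, $t'=t^{-1}$.

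(2) The set $H(P,Q)$ is the set of types in $\mathbb N^2$; when a coordinate is zero, add a constant to the function if necessary. So the inequalities are necessary. Conversely, suppose that they hold. If $b=t(a)$, then $(a,b)$ is a type. Otherwise both inequalities are strict, and the sum of functions of types $(a,t(a))$ and $(t^{-1}(b),b)$ has type $(a,b)$.

(3) We have $\mathcal L(aP+bQ)\neq\mathcal L((a-1)P+bQ)$ exactly when some $(a,b')$ with $b'\le b$ is a type, that is, when $t(a)\le b$. The statement at $Q$ is symmetric.

(4) Let $(a,b)$ be a pure gap. Part 3 and $t(0)=0$ give $a,b\ge1$. So $(a,t(a))$ and $(t^{-1}(b),b)$ lie in $\Gamma(P,Q)$. Their glb is $(a,b)$, which is not in $\Gamma(P,Q)$ because $b\ne t(a)$.

Conversely, if the glb of two points of $\Gamma(P,Q)$ lies outside $\Gamma(P,Q)$, the points are incomparable. They are therefore $(a,t(a))$ and $(t^{-1}(b),b)$ with $a<t^{-1}(b)$ and $b<t(a)$. By part 3, their glb $(a,b)$ is a pure gap. ∎

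In the Kummer case, formula (1) therefore gives the whole semigroup $H(P,Q)$ and all its pure gaps.

## 5. The one-point codes

Let $F=\mathbb F_q(x,y)$ with $y^m=f(x)$, where $m\geq 2$ is prime to $q$ and $f\in\mathbb F_q[x]$ is separable of degree $r\ge3$. Let $Q$ be a finite totally ramified rational place, that is, the place over a root $\beta\in\mathbb F_q$ of $f$. Let $D$ be the sum of the other $N$ rational places. The code $C_{\mathcal L}(D,G)$ is the image of $\mathcal L(G)$ under evaluation at these places.

**Corollary 4** ([CMQ, Theorem 5.1]). *Let $2\le a\le r-1$ and $G_a=(am-\lfloor am/r\rfloor-1)Q$, and assume $\deg G_a<N$. Then $C_{\mathcal L}(D,G_a)$ has length $N$, dimension*
$$a+\sum_{j=1}^{a-1}\lfloor jm/r\rfloor,$$
*and minimum distance $d\ge N-m(a-1)$. Equality holds if at least $a-1$ points of $\mathbb F_q$ split completely in $F$.*

*Proof.* Dimensions of Riemann–Roch spaces, and hence $H(Q)$, do not change when the constants are extended to $\overline{\mathbb F}_q$ [S, Theorem 3.6.3]. By Theorem 1 and (2), the elements of $H(Q)$ are the distinct numbers
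$$mj-i,\qquad j\ge0,\quad 0\le i\le\min\{m-1,\lfloor jm/r\rfloor\}.$$
Note that $\lfloor jm/r\rfloor\le m-1$ for $j\le a$. The elements with $j\ge a$ exceed $\deg G_a$. Those with $j\le a-1$ are at most $m(a-1)$, and $m(a-1)\le\deg G_a$. Hence
$$\mathcal L(G_a)=\mathcal L(m(a-1)Q),\qquad \dim\mathcal L(G_a)=\sum_{j=0}^{a-1}\bigl(1+\lfloor jm/r\rfloor\bigr).$$
A nonzero function in this space has at most $m(a-1)<N$ zeros. So evaluation is injective and $d\ge N-m(a-1)$.

Suppose that distinct $\gamma_1,\dots,\gamma_{a-1}\in\mathbb F_q$ split completely. As in [CMQ], the function $\prod_{k=1}^{a-1}\frac{x-\gamma_k}{x-\beta}$ lies in $\mathcal L(G_a)$ and vanishes at exactly $m(a-1)$ places of $D$. This gives equality. ∎
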